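\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\eps{\varepsilon}
\newcommand\Md{M^{\downarrow}}
\newcommand\Ms{M^{\Downarrow}}

\begin{document}

\title[Decreasing sequences of totient function]{Decreasing sequences of the Euler totient function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Md(x)$ be the length of the longest sequence of integers up to $x$ along which Euler's function $\varphi$ is nonincreasing. We prove that $\Md(x) \leq x\exp(-(1+o(1)) \log x \log\log\log x/\log\log x)$. This improves a bound of Pollack--Pomerance--Trevi\~no, and matches the conjectured length $M^0(x)$ of the longest sequence along which $\varphi$ is constant. Using a recent theorem on smooth shifted primes, we also show that $\log(x/\Md(x)) \sim \log(x/M^0(x))$, whatever the true size of $M^0(x)$ may be. For strictly decreasing sequences we show that the maximal length lies between $x^{1/2-o(1)}$ and $x^{13/14+o(1)}$.
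\end{abstract}

\maketitle

\section{Introduction}

For $x \geq 1$, write $[x]$ for the set of natural numbers up to $x$, and $\Md(x)$ for the maximal size of a set $S \subset [x]$ on which the Euler totient function $\varphi$ is nonincreasing, so that $\varphi(n) \geq \varphi(m)$ for all $n \leq m$ in $S$. We define $M^0(x)$ and $\Ms(x)$ in the same way, with $\varphi$ required to be constant or strictly decreasing on $S$ respectively. For example, $\varphi$ takes the values $10,8,8,6$ on $\{11,15,16,18\}$, and no five-element subset of $[18]$ is admissible, so $\Md(18)=4$. The sequence $\Md(1), \Md(2), \dots$ begins
$$ 1,2,2,2,2,3,3,3,3,3,3,4,4,4,4,4,4,4,\dots.$$

At the 2009 West Coast Number Theory Conference, Pomerance asked for the rate of growth of $\Md(x)$ and of its nondecreasing counterpart; see \cite{ppt}. The nondecreasing problem was solved by Tao \cite{tao}, who showed that the answer is $(1+o(1))\pi(x)$. In the nonincreasing problem the obvious examples are the fibers of $\varphi$, which give
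\begin{equation}\label{trivial}
\Md(x) \geq M^0(x).
\end{equation}
Pomerance \cite{pom-popular}, \cite{pom-two} proved that\footnote{We write $\log_2 x = \log\log x$ and $\log_3 x = \log\log\log x$. Further notation is collected in Section \ref{notation-sec}.}
\begin{equation}\label{pom}
M^0(x) \leq \frac{x}{L(x)^{1+o(1)}}, \quad \text{where } L(x) \coloneqq \exp\left( \frac{\log x \log_3 x}{\log_2 x} \right),
\end{equation}
and conjectured that equality holds. Lower bounds for $M^0(x)$ come from primes $p$ for which $p-1$ has only small prime factors. Following work of Erd\H{o}s \cite{erdos}, Baker--Harman \cite{bh} and others, Lichtman \cite{lichtman} reached the exponent $0.7156$, and a recent preprint of OpenAI \cite{openai} reaches $1-o(1)$.

For $\Md(x)$ itself, the best bounds we know of are those of Pollack, Pomerance and Trevi\~no \cite{ppt}, namely
\begin{equation}\label{ppt-bound}
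M^0(x) + x^{0.18} < \Md(x) \leq x \exp\left( -\left(\frac12+o(1)\right) \sqrt{\log x \log_2 x} \right)
\end{equation}
for large $x$. They suggested that $\Md(x)$ might have the same order as $M^0(x)$, although the saving in \eqref{ppt-bound} is far smaller than that in \eqref{pom}. Our first theorem closes the gap between these two upper bounds.

\begin{theorem}[Upper bound]\label{thm:upper} As $x \to \infty$, we have
$$ \Md(x) \leq \frac{x}{L(x)^{1+o(1)}}.$$
\end{theorem}

By \eqref{trivial}, this is best possible if Pomerance's conjecture is true. In fact the two problems have the same answer at this level of precision even if that conjecture is false.

\begin{theorem}[Comparison with the largest fiber]\label{thm:compare} As $x \to \infty$, we have
\begin{equation}\label{compare}
\log \frac{x}{\Md(x)} = (1+o(1)) \log \frac{x}{M^0(x)}.
\end{equation}
\end{theorem}

This is a logarithmic form of the suggestion in \cite{ppt}; we do not prove the stronger statement $\Md(x) \asymp M^0(x)$. The proof of Theorem \ref{thm:compare} uses a theorem from the preprint \cite{openai}, quoted as Lemma \ref{shifted} below. None of our other theorems depends on that preprint, and without it we still find that the two logarithms in \eqref{compare} have the same order (Remark \ref{weak-rem}).

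Once repeated values are forbidden, the sequences become much shorter. Strictly decreasing sequences of length $x^{0.19}$ were constructed in \cite{ppt}, and we are not aware of any earlier upper bound for them beyond \eqref{ppt-bound}.

\begin{theorem}[Strictly decreasing sequences]\label{thm:strict} For large $x$ we have
$$ x^{1/2} \exp(-O(\log_2^2 x)) \leq \Ms(x) \ll x^{13/14} \log^2 x.$$
\end{theorem}

\begin{corollary} If $\varphi$ is nonincreasing on $S \subset [x]$, where $x \geq 2$, then $\varphi$ takes only $O(x^{13/14} \log^2 x)$ distinct values on $S$.
\end{corollary}

\begin{proof} Retain one element of $S$ for each value, and apply Theorem \ref{thm:strict}.
\end{proof}

\begin{remark} The construction behind Theorem \ref{thm:strict} also raises the term $x^{0.18}$ in \eqref{ppt-bound} to $x^{1/2-o(1)}$; see Proposition \ref{gap}.
\end{remark}

It is easy to see where a bound of the shape \eqref{ppt-bound} comes from. For fixed $m$, the value $\varphi(mp)$ increases with the prime $p \nmid m$, so a nonincreasing sequence contains at most one number of this form. This disposes of the integers with a large prime factor, and one can then count the remaining smooth numbers trivially. To go further, monotonicity has to be used on the smooth numbers as well. We do this through the following inequality, which bounds how often a factor of an element of the sequence can be moved by a short step without leaving the sequence.

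\begin{proposition}[Short step inequality]\label{short} Let $X$ be sufficiently large, and suppose that
\begin{equation}\label{scales}
2 \leq G \leq \left(\frac{X}{\log X}\right)^{1/14}, \qquad G^4 \leq A \leq G^5.
\end{equation}
Let $S \subset (X/2,X]$ be a set of integers on which $\varphi$ is nonincreasing. Let $\mathcal R$ be a set of pairs $(a,b)$ of coprime natural numbers with $A < a \leq 2A$ and $ab \in S$, having the following two properties.
\begin{itemize}
\item[(i)] For each $(a,b) \in \mathcal R$ there are integers $1 \leq h,k \leq G$ such that $a+h$ is coprime to $b$, $(a+h)b \in S$, and $\varphi(a+h) = \varphi(a)-k$.
\item[(ii)] If $(a,b), (a',b) \in \mathcal R$ and $a \neq a'$, then $\varphi(a) \neq \varphi(a')$.
\end{itemize}
Then $\# \mathcal R \leq 2X/G$.
\end{proposition}

Informally, the reason is this. Replacing $n=ab$ by $(a+h)b$ moves the point $(n,\varphi(n))$ by the vector $(hb, -k\varphi(b))$. Consider many such steps, with the same $h$ and $k$, all starting from nearly the same point. Their endpoints lie on a nonincreasing curve, so $\varphi(b)$ must essentially increase with $b$. Since $ab$ and $\varphi(a)\varphi(b)$ are nearly fixed, $\varphi(a)$ must then increase with $a$. On the other hand, if $\mathcal R$ is large, then many of these $a$ have a common multiplier $c$ with $ac \in S$, and on those $\varphi$ is decreasing. These two requirements are incompatible.

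To deduce the upper bounds, we factor the smooth elements of $S$ as $ab$, fix $b$, and step from each $a$ to the next available one. (Passing to nearest neighbours and discarding the long gaps is a device familiar from sum-product theory; compare \cite{solymosi}.) There are three kinds of step.
\begin{itemize}
\item \emph{Long steps}, where $a$ or $\varphi(a)$ changes by more than $G$. These are rare because the total change is $O(A)$.
\item \emph{Short steps} that lower $\varphi(a)$. These are controlled by Proposition \ref{short}.
\item \emph{Flat steps}, which leave $\varphi(a)$ unchanged. Here $b$ is confined to a few fibers of $\varphi$. We sum over the value of $\varphi(ab)$ using a technique of Tao \cite{tao}: enclose each class in the smallest possible interval, and use monotonicity to see that these intervals are disjoint.
\end{itemize}
Only the flat steps bring in $M^0$, and they do not occur for strictly decreasing sequences.

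Proposition \ref{short} is proved in Section \ref{short-sec}, the upper bounds in Section \ref{main-sec}, and the lower bounds in Section \ref{lower-sec}. Theorems \ref{thm:upper} and \ref{thm:strict} also hold for the sum of divisors function, as we show in Section \ref{sigma-sec}.

\subsection{Notation and basic tools}\label{notation-sec}

The statements $U \ll V$, $V \gg U$ and $U = O(V)$ all mean that $|U| \leq CV$ for an absolute constant $C$, and $U \asymp V$ means that $U \ll V$ and $V \ll U$. A term $o(1)$ tends to zero as $x \to \infty$, possibly at a rate depending on a fixed parameter $\eps$ or $\delta$. The letters $p$ and $q$ are reserved for primes, $\tau(v)$ is the number of divisors of $v$, and $|I|$ is the length of an interval $I$.

We need the following classical facts \cite[Theorems 317, 323, 328]{hw}.

\begin{lemma}[Extremal orders]\label{extremal} For large $x$ and all $n \leq x$ we have $\varphi(n) \gg n/\log_2 x$ and $\sigma(n) \ll n \log_2 x$. Also
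$$ T(x) \coloneqq \max_{v \leq x} \tau(v) \leq \exp\left( O\left( \frac{\log x}{\log_2 x} \right) \right) = L(x)^{o(1)}.$$
\end{lemma}

The next lemma is needed only for Proposition \ref{gap}.

\begin{lemma}[Primes in short intervals; Hoheisel \cite{hoheisel}]\label{hoheisel} There is a constant $\theta<1$ such that, for large $Y$ and $Y^\theta \leq H \leq Y$, the interval $(Y,Y+H]$ contains $\gg H/\log Y$ primes.
\end{lemma}

Finally, we record the input for Theorem \ref{thm:compare}.

\begin{lemma}[Smooth shifted primes; {\cite[Theorem 1.2]{openai}}]\label{shifted} Fix $0 < \delta < 1/4$. As $z \to \infty$, there are at least $z^{1-o(1)}$ primes $p \in (2z,5z]$ for which $p-1$ has no prime factor exceeding $z^\delta$.
\end{lemma}

\section{Proof of short step inequality}\label{short-sec}

In this section we prove Proposition \ref{short}. For each pair in $\mathcal R$, fix one choice $h(a,b)$, $k(a,b)$ of the integers in (i). Every such pair has $X/(4A) < b < X/A$. From \eqref{scales} we have $X \geq A^2 G^4 \log X$, so Lemma \ref{extremal} gives
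\begin{equation}\label{b-large}
b \geq \varphi(b) \geq 3AG^4
\end{equation}
when $X$ is large.

We sort the elements $n$ of $S$ according to the integer
$$ j(n) \coloneqq \left\lfloor \frac{n-\varphi(n)}{G^4} \right\rfloor,$$
which takes at most $2X/G^4$ values. Since $n$ and $-\varphi(n)$ are both nondecreasing along $S$, any $n_1,n_2 \in S$ with $j(n_1)=j(n_2)$ obey
\begin{equation}\label{close}
|n_1-n_2| + |\varphi(n_1)-\varphi(n_2)| < G^4.
\end{equation}

Let $\mathcal T$ be the set of triples $(a,b,c)$ such that $(a,b)$ and $(a,c)$ both lie in $\mathcal R$.

\begin{lemma}[Injectivity]\label{inject} The map
$$ (a,b,c) \mapsto \big(c,\ h(a,b),\ k(a,b),\ j(ab)\big)$$
is injective on $\mathcal T$.
\end{lemma}

\begin{proof} Suppose that $(a_1,b_1,c)$ and $(a_2,b_2,c)$ have the same image $(c,h,k,j)$, and put $n_i \coloneqq a_i b_i$. Then \eqref{close} holds. If $a_1=a_2$, then $n_1-n_2$ is a multiple of $a_1 > G^4$. It therefore vanishes, and the two triples coincide.

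Otherwise we may assume that $a_1<a_2$. As $a_1c$ and $a_2c$ lie in $S$, and $c$ is coprime to $a_1a_2$, monotonicity gives $\varphi(a_1) \geq \varphi(a_2)$. By (ii) the inequality is strict. Since $a_i$ is coprime to $b_i$, we have
\begin{align*}
a_2 (b_1-b_2) &= (a_2-a_1) b_1 + (n_1-n_2),\\
\varphi(a_1) \big(\varphi(b_2)-\varphi(b_1)\big) &= \big(\varphi(a_1)-\varphi(a_2)\big) \varphi(b_2) + \big(\varphi(n_2)-\varphi(n_1)\big).
\end{align*}
By \eqref{b-large} and \eqref{close}, both right-hand sides are at least $3AG^4-G^4 \geq 2AG^4$. As $a_2$ and $\varphi(a_1)$ are at most $2A$, it follows that
\begin{equation}\label{b-gap}
b_1-b_2 \geq G^4, \qquad \varphi(b_2)-\varphi(b_1) \geq G^4.
\end{equation}

Now take the step in (i) from each of $n_1,n_2$. The numbers $n'_i \coloneqq (a_i+h)b_i$ lie in $S$, and satisfy
$$ n'_i = n_i + hb_i, \qquad \varphi(n'_i) = \varphi(n_i) - k\varphi(b_i).$$
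Using \eqref{close}, \eqref{b-gap} and $h,k \geq 1$, we obtain
\begin{align*}
n'_1-n'_2 &= (n_1-n_2) + h(b_1-b_2) > 0,\\
\varphi(n'_1)-\varphi(n'_2) &= \big(\varphi(n_1)-\varphi(n_2)\big) + k\big(\varphi(b_2)-\varphi(b_1)\big) > 0.
\end{align*}
This is impossible, as $\varphi$ is nonincreasing on $S$.
\end{proof}

There are at most $2A$ integers $a$ in $(A,2A]$, so the Cauchy--Schwarz inequality and Lemma \ref{inject} give
$$ \frac{(\#\mathcal R)^2}{2A} \leq \#\mathcal T \leq \frac{X}{A} \cdot G^2 \cdot \frac{2X}{G^4}.$$
Hence $\#\mathcal R \leq 2X/G$, which is Proposition \ref{short}.

\section{Main argument}\label{main-sec}

All of our upper bounds follow from one estimate on a dyadic interval.

\begin{proposition}[Dyadic estimate]\label{dyadic} Let $X$ be sufficiently large and $2 \leq G \leq (X/\log X)^{1/14}$. If $\varphi$ is nonincreasing on a set of integers $S \subset (X/2,X]$, then
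$$ \#S \ll X \log X \left( \frac{1}{G} + T(X) \sup_{X/G^5 \leq y \leq X} \frac{M^0(y)}{y} \right).$$
If $\varphi$ is strictly decreasing on $S$, the second term in parentheses may be omitted.
\end{proposition}

Fix $X$, $G$ and $S$ as in the proposition. Let $E$ be the set of $n \in S$ that can be written as $n = p^e m$ with $p \nmid m$ and $p^e>G$.

\begin{lemma}[Large prime powers]\label{e-small} We have $\#E \ll X \log X/G$.
\end{lemma}

\begin{proof} There are $O(\log X)$ choices for $e$ and at most $X/G$ choices for $m$. Once these are fixed, both $n$ and $\varphi(n) = p^{e-1}(p-1)\varphi(m)$ are strictly increasing in $p$. So at most one prime $p$ gives an element of $S$.
\end{proof}

If $n \in S \setminus E$, we multiply the prime powers in the factorization of $n$ together, one at a time, until the product first exceeds $G^4$. This must happen because $n > X/2 > G^4$, and it yields a factorization $n=ab$ into coprime factors with $G^4 < a \leq G^5$. Consequently
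\begin{equation}\label{split}
\#S \leq \#E + \sum_A \#\mathcal F_A,
\end{equation}
where $A$ runs over the $O(\log X)$ numbers of the form $2^iG^4$ in $[G^4,G^5]$, and $\mathcal F_A$ is the set of all pairs $(a,b)$ of coprime natural numbers with $A<a\leq 2A$ and $ab \in S$. For these pairs we again have
\begin{equation}\label{b-range}
\frac{X}{4A} < b < \frac{X}{A}.
\end{equation}

Fix $A$. For each $b$, put $S_b \coloneqq \{a: (a,b) \in \mathcal F_A\}$. By multiplicativity, $\varphi$ is nonincreasing on $S_b$. If $a \in S_b$ is not the largest element, let $a^+$ be the next one, and set
$$ h \coloneqq a^+-a \geq 1, \qquad k \coloneqq \varphi(a)-\varphi(a^+) \geq 0.$$
We call the pair $(a,b) \in \mathcal F_A$
\begin{itemize}
\item \emph{long} if $a$ is the largest element of $S_b$, or if $\max(h,k)>G$;
\item \emph{short} if $1 \leq h,k \leq G$;
\item \emph{flat} if $k=0$.
\end{itemize}
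Every pair is of at least one of these types. There are no flat pairs when $\varphi$ is strictly decreasing on $S$.

\begin{lemma}[Long and short pairs]\label{long} The number of pairs that are long or short is $O(X/G)$.
\end{lemma}

\begin{proof} For fixed $b$, the increments $h$ sum to at most $A$ and the decrements $k$ sum to at most $2A$. So there are at most $1+3A/G \ll A/G$ long pairs with this $b$, and hence $O(X/G)$ in total by \eqref{b-range}.

The set $\mathcal R$ of short pairs has property (i) of Proposition \ref{short} by definition. It also has property (ii), for if $(a,b), (a',b) \in \mathcal R$ and $a<a'$, then $\varphi(a') \leq \varphi(a^+) < \varphi(a)$. Thus $\#\mathcal R \leq 2X/G$.
\end{proof}

\begin{lemma}[Flat pairs]\label{flat} There are at most $2A\, T(X) M^0(X/A)$ flat pairs.
\end{lemma}

\begin{proof} For each value $v$ that $\varphi$ takes on $S$, let $I_v$ be the convex hull of $\{n \in S: \varphi(n)=v\}$. By monotonicity the $I_v$ are disjoint, so
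\begin{equation}\label{pack}
\sum_v |I_v| \leq X/2.
\end{equation}
Fix $v$, and consider the flat pairs $(a,b)$ with $\varphi(ab)=v$. For these, $\varphi(b)$ divides $v$ and $b \leq X/A$. This leaves at most $\tau(v) M^0(X/A)$ possibilities for $b$. Now fix $b$ as well. Each flat pair has $\varphi(a^+b)=v$, and so gives an interval $(ab,a^+b]$ contained in $I_v$. These intervals are disjoint, and by \eqref{b-range} each has length greater than $X/(4A)$. There are thus at most $4A|I_v|/X$ possibilities for $a$. The total number of flat pairs is therefore at most
$$ \sum_v \tau(v) M^0(X/A) \frac{4A|I_v|}{X},$$
and we finish with \eqref{pack} and the bound $\tau(v) \leq T(X)$.
\end{proof}

Proposition \ref{dyadic} follows from \eqref{split} and Lemmas \ref{e-small}--\ref{flat}, on writing $A M^0(X/A) = X M^0(y)/y$ with $y = X/A$.

For a strictly decreasing sequence we take $G = (X/\log X)^{1/14}$, and find that it has $O(X^{13/14} \log^{15/14} X)$ elements in $(X/2,X]$. Summing over $X = x, x/2, x/4, \dots$ proves the upper bound in Theorem \ref{thm:strict}.

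For a nonincreasing sequence in $[x]$, let $2 \leq G \leq x^{1/16}$. We count the elements up to $x/G$ trivially, and apply Proposition \ref{dyadic} to each $X = x/2^i$ exceeding $x/G$. This is permitted for large $x$, since $X \geq x^{15/16}$ and $G^{14} \leq x^{7/8}$. The result is
\begin{equation}\label{global}
\frac{\Md(x)}{x} \ll \log x \left( \frac{1}{G} + T(x) \sup_{x/G^6 \leq y \leq x} \frac{M^0(y)}{y} \right).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:upper}] Take $G = L(x)$ in \eqref{global}. Every $y$ in the supremum has $\log y \sim \log x$, and hence $L(y) = L(x)^{1+o(1)}$. By \eqref{pom}, the supremum is at most $L(x)^{-1+o(1)}$. By Lemma \ref{extremal}, $T(x) \log x = L(x)^{o(1)}$.
\end{proof}

For Theorem \ref{thm:compare}, we must know that $M^0(y)/y$ is not much larger than $M^0(x)/x$ when $y$ is somewhat smaller than $x$. We show this by running Erd\H{o}s's construction of large fibers \cite{erdos} on top of an existing fiber.

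\begin{lemma}[Slow variation]\label{slow} Fix $0<\eps<1$. If $x$ is sufficiently large depending on $\eps$, and $1 \leq y \leq x$, then
$$ \frac{M^0(y)}{y} \leq \left(\frac{x}{y}\right)^\eps \exp(\log^{2/3} x) \frac{M^0(x)}{x}.$$
\end{lemma}

\begin{proof} Set $\delta \coloneqq \eps/6$ and $z \coloneqq (\log x)^{1/(2\delta)}$, so that $z^\delta = \sqrt{\log x}$. Let $\mathcal P$ be the set of primes in Lemma \ref{shifted}. For large $x$ we have $\#\mathcal P \geq z^{1-\delta} \geq 2\log x$. Let
$$ r \coloneqq \left\lfloor \frac{\log(x/y)}{\log(5z)} \right\rfloor \leq \log x.$$
If $r=0$, then $x/y < 5z$ and the claim follows from $M^0(y) \leq M^0(x)$. Suppose then that $r \geq 1$.

Choose a set $F \subset [y]$ of size $M^0(y)$ on which $\varphi$ takes a constant value $v$. Consider the products $na$, where $n \in F$ and $a$ is a product of $r$ distinct primes of $\mathcal P$ not dividing $n$. All of these lie in $[x]$. An element of $[x]$ has at most $\log x$ prime factors in $\mathcal P$. Hence each $n$ admits at least $(z^{1-\delta}/(2\log x))^r$ choices of $a$, by the inequality $\binom{N}{r} \geq (N/r)^r$, and each product arises at most $(\log x)^r$ times. The number of distinct products is thus at least
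$$ M^0(y) \left( \frac{z^{1-5\delta}}{2} \right)^r \geq M^0(y) (5z)^{(1-\eps)r} \geq \frac{M^0(y)}{5z} \left(\frac{x}{y}\right)^{1-\eps}.$$
We have $\varphi(na) = v\varphi(a)$, where $\varphi(a) \leq x$ has no prime factor exceeding $\sqrt{\log x}$. So $\varphi$ takes at most $(2\log x)^{\sqrt{\log x}}$ values on these products. As $5z(2\log x)^{\sqrt{\log x}} \leq \exp(\log^{2/3} x)$, the pigeonhole principle gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compare}] Write $\Delta \coloneqq x/M^0(x)$. The case $y=1$ of Lemma \ref{slow} shows that $\Delta = x^{o(1)}$. From \eqref{pom} we have $\Delta \geq L(x)^{1-o(1)}$, so each of $\log x$, $T(x)$ and $\exp(\log^{2/3} x)$ is $\Delta^{o(1)}$. We may therefore take $G=\Delta$ in \eqref{global} and apply Lemma \ref{slow} to get
$$ \frac{\Md(x)}{x} \leq \Delta^{-1+6\eps+o(1)}$$
for every fixed $0<\eps<1$. Together with \eqref{trivial}, this gives \eqref{compare}.
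\end{proof}

\begin{remark}\label{weak-rem} If we do not wish to use Lemma \ref{shifted}, we can take $G = \Delta^{1/16}$ in \eqref{global} and use only the bound $M^0(y) \leq M^0(x)$. This gives
$$ \left(\frac{1}{16}-o(1)\right) \log \frac{x}{M^0(x)} \leq \log \frac{x}{\Md(x)} \leq \log \frac{x}{M^0(x)}.$$
\end{remark}

\section{Lower bounds}\label{lower-sec}

We work with the additive function
$$ u(n) \coloneqq \log \frac{n}{\varphi(n)},$$
which satisfies $1/p \leq u(p) \leq 2/p$. The plan is to find many numbers $m$ with well separated values $u(m)$, and then to multiply each by a large prime. This adjusts the size of the number while barely changing $u$.

\begin{lemma}[Separated values]\label{separated} Let $P \geq 10$ and $Q \geq 8P^2$. There is a set $\mathcal D \subset [Q]$ of squarefree numbers with
$$ \#\mathcal D \geq \frac{Q}{P^2} \exp(-O(\log_2^2 Q)),$$
such that $u(m) \leq 4/P$ for all $m \in \mathcal D$, and $|u(m)-u(m')| \geq 2/Q$ for all distinct $m,m' \in \mathcal D$.
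\end{lemma}

\begin{proof} Define $P_0, P_1, \dots$ by $P_0 = Q$ and $P_{j-1} = 8P_j^2$, and let $J$ be the last index with $P_J \geq P$. Then $1 \leq J \ll \log_2 Q$ and $P_J < 8P^2$. Also $P_{j-1} \geq 2P_j$ for $j \leq J$, and
$$ \prod_{j=1}^J 8P_j = \prod_{j=1}^J \frac{P_{j-1}}{P_j} = \frac{Q}{P_J}.$$
Let $\mathcal D$ consist of the products $m = p_1 \cdots p_J$ with $p_j \in (P_j,2P_j]$. These are squarefree and at most $Q$, and $u(m) \leq \sum_j 2/P_j \leq 4/P$. There are $\gg P_j/\log Q$ choices for each $p_j$, which gives the bound on $\#\mathcal D$.

For primes $p<p'$ in $(P_j,2P_j]$ we have $u(p)-u(p') = \int_p^{p'} \frac{\mathrm{d}t}{t(t-1)}$, and hence
\begin{equation}\label{spacing}
\frac{2}{P_{j-1}} = \frac{1}{4P_j^2} \leq u(p)-u(p') \leq \frac{1}{P_j}.
\end{equation}
Given distinct $m,m' \in \mathcal D$, let $j$ be the largest index at which their prime factors differ. Then
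$$ |u(m)-u(m')| \geq \frac{2}{P_{j-1}} - \sum_{i=1}^{j-1} \frac{1}{P_i} \geq \frac{2}{P_{j-1}} - \sum_{i=1}^{j-1} \left( \frac{2}{P_i} - \frac{2}{P_{i-1}} \right) = \frac{2}{Q}. \qedhere$$
\end{proof}

For $m \in \mathcal D$ and a prime $q>8Q$, put $w(m,q) \coloneqq \log(mq) - u(m)/2$. Since $q \nmid m$, we have
\begin{equation}\label{w}
\log(mq) = w(m,q) + \frac{u(m)}{2}, \qquad \log \varphi(mq) = w(m,q) - \frac{u(m)}{2} - u(q).
\end{equation}

\begin{lemma}[Alignment]\label{align} Let $\mathcal D' \subset \mathcal D$, and suppose that each $m \in \mathcal D'$ is assigned a prime $q_m>8Q$ so that all the $w(m,q_m)$ lie in one interval of length at most $1/(4Q)$. Then the numbers $mq_m$ are distinct, and $\varphi$ is strictly decreasing on them.
\end{lemma}

\begin{proof} If $u(m')>u(m)$, then $u(m')/2 - u(m)/2 \geq 1/Q$. Also $0 \leq u(q) \leq 1/(4Q)$ for $q>8Q$. By \eqref{w}, passing from $mq_m$ to $m'q_{m'}$ raises the logarithm of the number by at least $3/(4Q)$, and lowers the logarithm of its totient by at least $1/(2Q)$.
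\end{proof}

We can now prove the lower bound in Theorem \ref{thm:strict}. Take $P=10$ and $Q = x^{1/2}/4$, and consider the $\gg \#\mathcal D \cdot Q/\log x$ pairs $(m,q)$ with $m \in \mathcal D$ and $8Q < q \leq 16Q$. They have $mq \leq x$ and $0 \leq w(m,q) \leq \log x$. Partition this range into $O(Q \log x)$ intervals of length at most $1/(4Q)$. One of them contains $w(m,q)$ for $\gg \#\mathcal D/\log^2 x$ pairs. The numbers $\log q$ are at least $1/(16Q)$ apart, so each $m$ occurs in $O(1)$ of these pairs. Lemmas \ref{align} and \ref{separated} now give
$$ \Ms(x) \gg \frac{\#\mathcal D}{\log^2 x} \geq x^{1/2} \exp(-O(\log_2^2 x)).$$

To improve the first inequality in \eqref{ppt-bound}, we place such a sequence just in front of a largest fiber.

\begin{proposition}[Extending a fiber]\label{gap} We have $\Md(x) \geq M^0(x) + x^{1/2-o(1)}$.
\end{proposition}

\begin{proof} Fix a sufficiently small $\eps>0$, and let $x$ be large. Choose $F \subset [x]$ of size $M^0(x)$ on which $\varphi$ takes a constant value $v$.

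We may assume that $v \geq x^{1-\eps}$. Indeed, suppose that $v$ is smaller. By Lemma \ref{extremal} we have $F \subset [v \log x]$ and $\tau(v) = x^{o(1)}$. So there is a prime $p$ between $x/(2v\log x)$ and $x/(v \log x)$ with $p-1 \nmid v$. This prime divides no element of $F$, and we replace $F$ by $pF$ and $v$ by $(p-1)v$.

Set $P \coloneqq x^\eps$, $Q \coloneqq x^{1/2-\eps}$ and $F' \coloneqq \{n \in F: n > ve^{8/P}\}$. If $n \in F \setminus F'$ then $u(n) \leq 8/P$, so all prime factors of $n$ are at least $P/8$. Thus $n$ is a product of $O(1/\eps)$ primes $p$, each with $p-1 \mid v$. It follows that $\#F' \geq M^0(x) - x^{o(1)}$. If $F'$ is empty, then $M^0(x) \leq x^{o(1)}$ and Theorem \ref{thm:strict} already suffices. So we may assume that $ve^{8/P}<x$.

Take $\mathcal D$ from Lemma \ref{separated}, and partition $W \coloneqq (\log v + 4/P, \log v + 5/P]$ into $O(Q/P)$ intervals of length at most $1/(4Q)$. For $m \in \mathcal D$, the condition $w(m,q) \in W$ says that
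$$ Ye^{4/P} < q \leq Ye^{5/P}, \quad \text{where } Y \coloneqq ve^{u(m)/2}/m \geq x^{1/2}.$$
In particular such $q$ exceed $8Q$. Since $P \leq Y^{2\eps}$, Lemma \ref{hoheisel} provides $\gg Y/(P \log x)$ such primes, and each interval of the partition accounts for $O(Y/Q)$ of them. So each $m$ is represented in $\gg Q/(P\log x)$ of the intervals, and some interval represents $\gg \#\mathcal D/\log x$ different $m$.

By Lemma \ref{align}, we obtain $x^{1/2-3\eps-o(1)}$ numbers $n$ on which $\varphi$ is strictly decreasing. From \eqref{w} and the bound $u(m) \leq 4/P$, these satisfy $n \leq ve^{7/P}$ and $\varphi(n)>v$. Their union with $F'$ is therefore a subset of $[x]$ on which $\varphi$ is nonincreasing, and it has at least $M^0(x) + x^{1/2-3\eps-o(1)}$ elements. As $\eps$ can be arbitrarily small, we are done.
\end{proof}

\section{Variants, obstacles, and open questions}

\subsection{The sum of divisors function}\label{sigma-sec}

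Theorems \ref{thm:upper} and \ref{thm:strict} remain true with $\sigma$ in place of $\varphi$ in the definitions of $\Md$ and $\Ms$. To see this, replace $\varphi$ by $\sigma$ throughout, put $\lambda \coloneqq \max_{n \leq X} \sigma(n)/n \ll \log_2 X$, and make the following changes.
\begin{itemize}
\item In Section \ref{short-sec}, the estimate \eqref{b-large} becomes $\sigma(b) \geq b \geq 3\lambda AG^4$, and we bound $\sigma(a_1)$ by $2\lambda A$. Then \eqref{b-gap} holds as before. The function $j$ now takes $O(\lambda X/G^4)$ values, so $\#\mathcal R \ll \lambda^{1/2} X/G$.
\item Lemma \ref{e-small} is unchanged, as $\sigma(p^e)$ increases with $p$. In Lemma \ref{long} the decrements sum to at most $2\lambda A$, and in Lemma \ref{flat} we replace $T(X)$ by $T(\lambda X)$. These changes cost a factor $O(\log_2 x)$ in the strict case and $L(x)^{o(1)}$ in general, which the theorems allow.
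\item For the lower bound, take $u(n) = \log(\sigma(n)/n)$. We still have $u(p) \leq 2/p$, and \eqref{spacing} holds because $u(p)-u(p+1) \geq 1/(p+1)^2$ when $u(t)$ is read as $\log(1+1/t)$. With $w(m,q) = \log(mq)+u(m)/2$, increasing $u(m)$ now lowers $mq$ and raises $\sigma(mq)$, by the same margins as in Lemma \ref{align}.
\end{itemize}

We also need \eqref{pom} for $\sigma$. Pomerance's argument applies here too, and we give it for completeness. Fix $0<\eps<1$, let $c \coloneqq 1-(1-\eps)\log_3 x/\log_2 x$, and let $v \leq x^2$. If $\sigma(n)=v$ and $p$ divides $n$ exactly once, then $p+1 \mid v$. Hence
$$ \sum_{n \leq x: \sigma(n)=v} 1 \leq x^c \sum_{\sigma(n)=v} n^{-c} \ll x^c \exp\Big( \sum_{p+1 \mid v} p^{-c} \Big) \leq x^c \exp\Big( 2\sum_{d \mid v} d^{-c} \Big).$$
Since $v$ has $O(\log x/\log_2 x)$ distinct prime factors, Mertens' theorem gives
$$ \sum_{q \mid v} q^{-c} \ll (\log x)^{1-c} \sum_{q \ll \log x} \frac{1}{q} \ll (\log_2 x)^{1-\eps} \log_3 x = o(\log_2 x).$$
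Thus $\sum_{d \mid v} d^{-c} \leq (\log x)^{o(1)}$, and the fiber has at most $x/L(x)^{1-\eps+o(1)}$ elements, as required.

\subsection{The order of magnitude}

It remains open whether $\Md(x) \asymp M^0(x)$. Our argument has two significant losses. One is the divisor bound in Lemma \ref{flat}, and the other is the passage from $M^0(x/A)$ to $M^0(x)$ in Lemma \ref{slow}. Removing the second appears to require much finer information on the growth of $M^0$ than is now available. By Theorem \ref{thm:compare}, equality in Theorem \ref{thm:upper} is equivalent to Pomerance's conjecture on equality in \eqref{pom}.

\subsection{The exponent for strictly decreasing sequences}

We have not tried to optimize the exponent $13/14$. A set of $N$ random points in a square has a longest decreasing subsequence of length about $2\sqrt N$, and we know of no structure in $\varphi$ that produces longer strictly decreasing sequences. This leads us to conjecture that
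$$ \Ms(x) = x^{1/2+o(1)}.$$
The lower bound is contained in Theorem \ref{thm:strict}. The upper bound would have consequences for individual equations. For instance, $\varphi$ is strictly decreasing on the solutions of $n+\varphi(n)=N$, so it would follow that there are at most $N^{1/2+o(1)}$ of them for every $N$.

\end{document}
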